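\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\Pone{{\PP^1}}
\newcommand\AAA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\nn{\mathbf{n}}
\newcommand\e{\eta}
\newcommand\tS{{\widetilde S}}
\newcommand\tA{\mathbf{A}}
\newcommand\tD{\mathbf{D}}
\newcommand\tE{\mathbf{E}}
\newcommand\pD[1]{{}^pD^{\ge #1}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Mor{Mor}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\ord{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

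\begin{document}

\title[Manin's conjecture for trinomial universal torsors]
{Manin's conjecture over function fields\\ for del Pezzo surfaces with
trinomial universal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
There are $30$ types of generalized del Pezzo surfaces whose universal torsors
are hypersurfaces, and each contains a surface with a trinomial torsor equation.
For all these surfaces, including those of degree $1$, we prove the asymptotic
formula of Manin and Peyre over $\FF_q(t)$ in large characteristic, for curve
classes in a slightly shrunken nef cone.

The result extends to Platonic varieties with a torus action of complexity one,
of any dimension. It also shows that their spaces of rational curves of
sufficiently positive class are irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT}, with the constant proposed by Peyre
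\cite{Pey95}, predicts the number of rational points of bounded height on a Fano
variety. Since the work of Salberger \cite{Sal}, most proofs for del Pezzo
surfaces count integral points on a universal torsor. With this application in
mind, Derenthal \cite{Der} determined the $30$ types of singular del Pezzo
surfaces for which this torsor is given by one equation.

Over $\QQ$, the conjecture has since been proved for many of these types in
degree at least $3$, and for type $\tE_7$ in degree $2$ \cite{BB}. It is open for
every del Pezzo surface of degree $1$ with rational double points; see
\cite{CDH} for an overview and for an example of index two.

Over function fields, the problem is to count curves on the surface. The work
closest to ours is by Bourqui \cite{Bou}. He treats the $20$ trinomial surfaces
of degree at least $3$ in Derenthal's list, over any global function field, for
curve classes in an explicit part of the nef cone. For three surfaces this is the
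whole cone, and for five more it comes arbitrarily close. The restriction arises
because the torsor equation is solved as a linear equation by Riemann--Roch,
which requires the linear variables to have large degree.

For split smooth quartic del Pezzo surfaces, Das, Lehmann, Tanimoto and Tosteson
\cite{DLTT} proved the predicted formula for all classes $\varepsilon$-away from
a finite set of walls, provided that $q^\varepsilon$ is large. This is a form of
Peyre's ``all the heights'' version of the conjecture \cite{Pey21}. We prove a
result of this form for all $30$ types, where the only walls are the faces of the
nef cone.

\medskip

We use the following terminology. Let $r\ge3$, and let $L_1,\dots,L_r$ be binary
linear forms over a field $k$ with distinct zeros $P_1,\dots,P_r\in\Pone$. Let
$J=J_0\sqcup J_1\sqcup\dots\sqcup J_r$ be a finite set. For $1\le i\le r$, let
$m_i=\prod_{j\in J_i}\e_j^{e_j}$ with $e_j\ge1$, and $a_i=\max_{j\in J_i}e_j$. Let
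\[
Y=\{(\e,f)\in\AAA^J\times\AAA^2 \mid m_i(\e)=L_i(f)\text{ for }i=1,\dots,r\}.
\]
Eliminating $f$ presents $Y$ in $\AAA^J$ by $r-2$ trinomials. We assume:
\begin{enumerate}
\item[(P1)] $1/a_1+\dots+1/a_r>r-2$.
\item[(P2)] For $i=1,\dots,r$, there is $j_i\in J_i$ with $e_{j_i}=1$.
\end{enumerate}
We call a smooth projective variety $X$ with split Picard group $\ZZ^\rho$
\emph{Platonic} if its Cox ring is $k[Y]$, with homogeneous $\e_j$ and with all
$m_i$ of the same degree. Its universal torsor is then an open subset
$\TT\subset Y$ whose complement is defined by monomials and has codimension at
least $2$. In characteristic $0$, every rational projective variety with a torus
action of complexity one has a Cox ring given by such trinomials \cite{HS}, and
(P1) holds if it is weak Fano \cite{GOST}, \cite{ABHW}.

Let $E_j\subset X$ be the divisor of $\e_j$. For $\alpha\in\Pic(X)^\vee$, let
$\Mor_\alpha$ be the space of morphisms $\Pone\to X$ of class $\alpha$ whose
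image lies in no $E_j$, and let
\[
d_j=\langle\alpha,E_j\rangle,\qquad
\delta(\alpha)=\min_{j\in J}d_j,\qquad
h(\alpha)=\langle\alpha,-K_X\rangle.
\]
For $k=\FF_q$, the elements of $\Mor_\alpha(\FF_q)$ are $\FF_q(t)$-rational points
of anticanonical height $q^{h(\alpha)}$. Peyre's Tamagawa number is
\[
\tau(X)=\frac{q^{\dim X}}{(1-q^{-1})^{\rho}}
\prod_v(1-q_v^{-1})^\rho\,\frac{\#X(\FF_{q_v})}{q_v^{\dim X}},
\]
where $v$ runs through the closed points of $\Pone$ and $q_v=q^{\deg v}$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on the sets $J_i$ and the exponents
$e_j$, with the following property. Let $X$ be a Platonic variety over a finite
field $\FF_q$ of characteristic at least $C$. If $\delta(\alpha)\ge C$, then
\[
\left|\frac{\#\Mor_\alpha(\FF_q)}{\tau(X)\,q^{h(\alpha)}}-1\right|
\le C^{h(\alpha)}q^{-c\,\delta(\alpha)}.
\]
\end{theorem}

Letting $q$ grow gives the geometric Manin conjecture, in the sense of
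\cite{Bou}, for rational curves and on the whole cone.

\begin{cor}\label{cor:irreducible}
Let $X$ be a Platonic variety in characteristic $0$ or at least $C$. If
$\delta(\alpha)\ge C$, then $\Mor_\alpha$ is geometrically irreducible of
dimension $h(\alpha)+\dim X$.
\end{cor}

For fixed $q$, let $A_\varepsilon(d)$ be the set of classes with $h(\alpha)=d$
and $\delta(\alpha)\ge\varepsilon d$, and let $N_\varepsilon(d)$ be the sum of
$\#\Mor_\alpha(\FF_q)$ over $A_\varepsilon(d)$. For small $\varepsilon$, and $d$
divisible by the index of $X$, the number $\#A_\varepsilon(d)$ grows like
$d^{\rho-1}$. The formula of Manin and Peyre reads
$N_0(d)\sim\tau(X)\,q^d\,\#A_0(d)$.

\begin{theorem}\label{thm:surfaces}
Let $\tS$ be the split generalized del Pezzo surface with trinomial Cox ring of
any of the $30$ types in Table~\ref{tab:types}. There is a constant $C$ such that
for all small $\varepsilon>0$ and all $\FF_q$ of characteristic at least $C$ with
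$q^\varepsilon\ge C$,
\[
N_\varepsilon(d)=\tau(\tS)\,q^d\,\#A_\varepsilon(d)\,\bigl(1+O(2^{-d})\bigr).
\]
In particular,
\[
\liminf_{d\to\infty}\frac{N_0(d)}{\tau(\tS)\,q^d\,\#A_0(d)}
\ge 1-O\Bigl(\frac1{\log q}\Bigr).
\]
\end{theorem}

This falls short of the full conjecture in that we do not bound the contribution
of the classes with $\delta(\alpha)<\varepsilon h(\alpha)$. Six of the $30$ types
contain a second surface, whose relation has four terms; these six surfaces are
not covered. We prove nothing over number fields.

Our method is to raise the degrees of the linear variables $\e_{j_i}$ until
Riemann--Roch applies, and to show that the normalized number of solutions hardly
changes on the way. This is a homological stability statement in the spirit of
Segal \cite{Seg}. It is converted into a point count as in \cite{EVW} and
\cite{DLTT}. We obtain it from Artin's vanishing theorem, which moves the problem
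to solutions having many base points, and from a topological analysis of each base
point. The latter uses a metric of positive curvature, which exists because
of~(P1).

In Section~\ref{sec:construction}, we construct the spaces of solutions and prove
the vanishing theorem behind their stability. In Section~\ref{sec:counting}, we
count their points, identify Peyre's constant, and go through the list of surfaces.

\section{Construction}\label{sec:construction}

In this section, the ground field is algebraically closed, of characteristic $0$
or of large characteristic $p$. All constants, and the meaning of ``large'',
depend only on the $J_i$ and the $e_j$. The index $j$ runs through
$J_1\cup\dots\cup J_r$, and we call $j_1,\dots,j_r$ \emph{distinguished}.
Cohomology has coefficients in $\QQ_\ell$ with $\ell=2$.

By (P1), we may fix real numbers $0<\lambda_i<1/a_i$ with $\sum\lambda_i=r-2$.
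Let $a=\max a_i$ and $\kappa=\min(1-\lambda_ia_i)>0$.

\subsection{Spaces of configurations}

To allow for local conditions, we fix a finite set $Q\subset\Pone$ and pairwise
disjoint effective divisors $C_1,\dots,C_r$ supported on $Q$. Let $R\ge1$ be an
integer with $R\ge\#Q$ and $R\ge\sum\deg C_i$. We fix degrees $d_j\ge0$ such that
$n=\deg C_i+\sum_{j\in J_i}e_jd_j$ is independent of $i$.

A \emph{configuration} consists of effective divisors $D_j$ of degree $d_j$ on
$\Pone$ and of $f\in\PP(H^0(\OO(n))^2)$ such that each $L_i(f)$ vanishes on
\[
Z_i=C_i+\sum_{j\in J_i}e_jD_j.
\]
Configurations form a projective scheme $\cZ$ of expected dimension
\[
N=\sum d_j-(r-2)n+1.
\]
A configuration is \emph{non-degenerate} if no $L_i(f)$ is zero. In this case
$Z_i$ is the divisor of $L_i(f)$, so $f$ determines the $D_j$ up to finitely many
choices. We write $f=g\varphi$, where $\varphi$ is a pair of coprime forms, also
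viewed as a map $\Pone\to\Pone$. The zeros of $g$ are the \emph{base points}.

If $D_j$ has multiplicity $n_j$ at a point $x$, we put
\[
|x|=\sum_j n_j,\qquad
\cost(x)=\sum_i\sum_{j\in J_i}(1-\lambda_ie_j)n_j\ge\kappa|x|.
\]
The total cost is $N-1+\sum\lambda_i\deg C_i$, so
\begin{equation}\label{eq:total}
\kappa(n-R)/a\le\sum_x\cost(x)\le N+R-1.
\end{equation}
A configuration is \emph{admissible} if every base point outside $Q$ has cost
greater than~$1$. Its \emph{weight} $w$ is the sum of $|x|$ over all $x$ with
$x\in Q$ or $|x|\ge2$.

\begin{lemma}\label{lem:admissible}
\textup{(a)} Let $x\notin Q$ be a base point of a non-degenerate configuration.
Suppose that for at least $r-2$ indices $i$, only one $D_j$ with $j\in J_i$
contains $x$, and that $e_j=1$ for this $j$. Then $\cost(x)>1$.

\textup{(b)} Every specialization of a non-degenerate admissible configuration is
admissible.
\end{lemma}

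\begin{proof}
(a) Say that the hypothesis holds for $i\ge3$, and let $o=\ord_xg$. We have
$\ord_xZ_i\ge o$, with equality for all but at most one $i$, so we may assume
$\ord_xZ_1=o$. The indices $i\ge3$ contribute at least
$\sum_{i\ge3}(1-\lambda_i)o=(\lambda_1+\lambda_2)o$ to the cost. The index $1$
contributes at least $1-\lambda_1o$.

(b) Consider a non-degenerate admissible configuration over an algebraically
closed complete valued field, and a base point $x\notin Q$ of its reduction with
$\cost(x)\le1$. Then $f$ has no base point in the residue disc of $x$, and each
$L_i(f)$ has at most $a/\kappa$ zeros there. At least two of them do have zeros
there. Hence the image of the corresponding Berkovich disc under $\varphi$, being
connected, contains the Gauss point. In other words, the residue disc contains a
closed disc $B$ on which $\varphi$ has non-constant reduction.

Rescale $B$ to the unit disc, and let $\bar f$ be the reduction of the normalized
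$f$. The number of zeros of $L_i(f)$ in $B$ is $o_i=\deg L_i(\bar f)$. Let $\nu_i$
be the number of distinct ones. Since $o_i\le a/\kappa$ and the characteristic is
$0$ or large, the Wronskian $\bar W$ of $\bar f$ is non-zero. So the Wronskian of
$f$ has $\deg\bar W$ zeros in $B$, which gives $\sum(o_i-\nu_i)\le\deg\bar W$.
Therefore
\[
\cost(x)\ge\sum(\nu_i-\lambda_io_i)\ge\sum(1-\lambda_i)o_i-\deg\bar W.
\]
Let $o=\max o_i$. If all $o_i$ equal $o$, then $\deg\bar W\le2o-2$ and the right
hand side is at least $2$. Otherwise exactly one, say $o_1$, is smaller. Then
$\deg\bar W\le o+o_1-1$ and the right hand side is at least
$1+\lambda_1(o-o_1)$. Both cases contradict $\cost(x)\le1$.
\end{proof}

For an admissible configuration with non-constant $\varphi$, put
$A_x=|x|-(r-2)\ord_xg$. For $x\notin Q$, we have $A_x\ge\cost(x)$. Since $A_x$ is
an integer,
\begin{equation}\label{eq:A}
A_x\ge\max(2,\kappa|x|)\qquad\text{if $x\notin Q$ and $|x|\ge2$.}
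\end{equation}

\begin{lemma}\label{lem:dimension}
There is $c_1>0$ such that the following holds.

\textup{(a)} The $f$ occurring in admissible configurations with constant
$\varphi$ form a set of dimension at most $N+2R-c_1n$.

\textup{(b)} Consider the admissible configurations with non-constant $\varphi$.
Those of weight at least $t$ form a set of dimension at most
$N+2R-\min(\kappa t/2,c_1n)$. The same holds for those in which a given $D_j$
contains a given divisor of degree $t$.
\end{lemma}

\begin{proof}
The possible costs form a discrete set, so a cost greater than $1$ is at least
$1+c'$ for a constant $c'>0$. By \eqref{eq:total}, the number $\beta$ of base
points outside $Q$ satisfies
\begin{equation}\label{eq:beta}
1+\beta+rn/p\le N+2R-c_1n
\end{equation}
for suitable $c_1$, where $rn/p$ is omitted in characteristic $0$. This proves (a).

For (b), we fix the pattern of multiplicities. Let $n'=n-\deg g$, and let $\nu$ be
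the number of points of $\varphi^{-1}\{P_1,\dots,P_r\}$. Let $u\le rn/p$ be the
number of those whose ramification index $e$ is divisible by $p$. In the second
case, let $t'$ be the number of points $x\notin Q$ of the given divisor with
$|x|=1$; in the first case, let $t'=0$. Then $w+t'\ge t$.

A first order deformation of $\varphi$ and of the $\nu$ points gives a section of
$\varphi^*T_\Pone$. It vanishes to order $e-1$ at each of these points, and to
order $e$ at the $u+t'$ points just described. It determines the motion of all but
$u$ of the points. Let $\beta'\le\beta$ be the number of base points outside $Q$
that are not among the $\nu$ points. Our set has dimension at most
\[
\beta'+u+\max\bigl(0,\ \nu-(r-2)n'+1-u-t'\bigr).
\]
If the maximum is $0$, we apply \eqref{eq:beta}. Otherwise, this is at most
$N-t'-\sum(A_x-1)$, with the sum taken over the support of $\sum Z_i$. For
$x\in Q$, we have $A_x\ge\kappa|x|-\sum\ord_xC_i$. Together with \eqref{eq:A},
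this gives $\sum(A_x-1)\ge\kappa w/2-2R$.
\end{proof}

Let $M\subset\cZ$ be the open set of non-degenerate configurations for which the
$r$ divisors $\sum_{j\in J_i\setminus\{j_i\}}D_j$ are disjoint from each other and
from $Q$. By Lemma~\ref{lem:admissible}, its closure consists of admissible
configurations. With $Z_i'=Z_i-D_{j_i}$, we may identify $M$ with an open subset of
\begin{equation}\label{eq:M}
\{(f,(D_j)_{j\text{ not distinguished}})\mid L_i(f)\text{ vanishes on }Z_i'
\text{ for all $i$}\}.
\end{equation}
Counting equations shows that all its components have dimension at least $N$.

Let $\Delta\subset M$ be the closed set where $D_{j_1},\dots,D_{j_r}$ have a
common point. Let $\cF$ be the extension by zero to $M$ of the constant sheaf on
$M\setminus\Delta$.

Next, we describe $\cZ$ locally, following Drinfeld's construction of finite
dimensional models of arc spaces \cite{Dri}. Let $x$ be a point at which $D_j$ and
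$C_i$ have multiplicities $n_j$ and $c_i$, and let $s$ be a coordinate at $x$. For
monic polynomials $y_j$ of degree $n_j$, put
$z_i=s^{c_i}\prod_{j\in J_i}y_j^{e_j}$ and $\pi_x=\prod z_i$. Let $H_x$ be the
affine space of all $(y,\bar f)$ with $\bar f\in(k[s]/\pi_x)^2$. The \emph{local
model} $\cZ_x\subset H_x$ is defined by the conditions $z_i\mid L_i(\bar f)$. The
conditions on divisors that define $M$ and $\Delta$, applied to the $y_j$, define
$\Delta_x\subset M_x\subset\cZ_x$ and a sheaf $\cF_x$ on $M_x$. We write $\iota$
for any of the inclusions $M\subset\cZ$ and $M_x\subset\cZ_x$.

\begin{lemma}\label{lem:product}
There is $c_2>0$ such that the following holds. Let $z$ be a non-degenerate
configuration with $w,R\le c_2n$, and let $B$ be the union of $Q$ and the set of
base points. Then
\[
(R\iota_*\cF)_z\cong\bigotimes_{x\in B}(R\iota_*\cF_x)_{z_x},
\]
where $z_x$ is given by $y_j=s^{n_j}$ and $\bar f=f$. If $z\in M$, then $M$ is
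smooth of dimension $N$ at $z$.
\end{lemma}

\begin{proof}
\'Etale locally near $z$, each $D_j$ is a sum of parts near the points $x\in B$,
with equations $y$, and of a remaining part $D_j^\flat$. Let
$Z_i^\flat=\sum_{j\in J_i} e_jD_j^\flat$ and $\pi=\prod\pi_x$. Consider the
scheme of all $(y,D^\flat,f,u)$, where $u$ is a unit modulo $\pi$ and $f$ is a
pair of forms such that $L_i(f)$ vanishes on $Z_i^\flat$. It maps to $\prod H_x$
via $(y,uf)$. The preimage of $\prod\cZ_x$ is smooth over $\cZ$. On it, near $z$,
the pullbacks of $(M,\cF)$ and of $(\prod M_x,\boxtimes\,\cF_x)$ agree.

By smooth base change and the K\"unneth formula, the first claim follows if the
map to $\prod H_x$ is smooth. For this, it suffices that for fixed $y$,
\[
(f,D^\flat,u)\mapsto\bigl((L_i(f)|_{Z_i^\flat})_i,\ uf\bmod\pi\bigr)
\]
has surjective differential at $z$. Moving a point of $D_j^\flat$ gives the socle
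of $\OO_{Z_i^\flat}$ at that point, since $e_j$ is invertible. So we may replace
$Z_i^\flat$ by $Z_i^\flat-(Z_i^\flat)_{\mathrm{red}}$. In view of the exact sequence
\[
0\to\OO(\deg g)\xrightarrow{\ \varphi\ }\OO(n)^2\to\OO(2n-\deg g)\to0,
\]
the target is then an extension of $\OO(2n-\deg g)|_G$ by $(\OO/\pi)\varphi$. Here
$G$ is a divisor of degree $rn-\nu$, where $\nu$ is the number of distinct points
of $\sum Z_i^\flat$.

Varying $u$ gives $(g\OO/\pi)\varphi$, and varying $g$ gives the rest of
$(\OO/\pi)\varphi$. Varying $f$ gives the quotient, provided that
$\nu\ge(r-2)n+\deg g$. We have $\nu\ge\sum d_j-w$ and $\deg g\le aw+R$, so this
holds for small $c_2$ by \eqref{eq:total}.

If $z\in M$, then the $Z_i'$ are disjoint. So $(\OO/\pi)^2$ maps onto the part of
$\bigoplus\OO_{Z_i'}$ supported on $B$, and multiples of $f$ map to zero. Hence the
equations in \eqref{eq:M} have independent differentials.
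\end{proof}

\subsection{Branched coverings}

We now work over $\CC$. Our goal is to show that near a base point of high order,
every local branch of $M$ meets $\Delta$.

A \emph{covering} is an oriented branched covering map $\varphi$ from a sphere (in
which case it is \emph{closed}) or from a disc to $\Pone$. The values $P_i$ and the
points above them are \emph{special}. Other critical points are \emph{free}. We
always assume that the local degrees above $P_i$ are at most $a_i$. A
\emph{deformation} is a continuous family of coverings, constant near the boundary,
in which the special points keep their values and local degrees.

A \emph{neck} is an annulus in the source that is a double covering of a disc
without special values. Replacing it by two discs cuts the covering in two. More
generally, let $\gamma$ be a simple closed curve covering the boundary of a small
disc about a value $P$. We can cap off the side of $\gamma$ that starts outside this
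disc, by a disc with a single point $*$ above $P$. A deformation of the capped
covering in which no free critical value meets $P$ extends to the original one.
Indeed, it avoids a smaller disc about $P$, and an isotopy pushes the critical
values of the adjacent part on the other side of $\gamma$ into that smaller disc.

\begin{lemma}\label{lem:level}
Let $\Omega$ be a closed disc with center $P$, with no special value except
possibly $P$ and no critical value on its boundary. Let $\Lambda$ be a component of
its preimage, proper over $\Omega$. Choose some but not all boundary circles of
$\Lambda$, of total degree $e\ge1$, and some points of $\Lambda$ above $P$, of
total local degree $e-m$ with $m\ge0$.

After a deformation inside $\Lambda$, a simple closed curve $\gamma$ separates the
chosen circles and points from the others. If $m>0$, it covers a circle about $P$
with degree $m$, and the chosen side starts outside this circle. If $m=0$, it is the
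core of a neck.
\end{lemma}

\begin{proof}
Let $\Omega$ be the unit disc. Capping off $\Lambda$ gives a rational function
$t\prod(s-x)^{e_x}$, with one pole for each boundary circle. Conversely, such a
function defines a covering of $\Omega$ if $|t|$ is small. So we may move the zeros
and poles freely, as long as they remain distinct.

Put them in general position and multiply the chosen ones by a small $\epsilon$.
For $\epsilon\ll|s|\ll1$, the function is close to a multiple of $s^{-m}$. If
$m=0$, it is a multiple of $1+u\epsilon/s+u's+\cdots$ with $u,u'\ne0$, which gives
a neck.
\end{proof}

We will use the following consequence. Suppose that a simple closed curve maps into
the interior of a disc $\Omega$ without special values, and that neither of its sides
maps into $\Omega$. Then the component $\Lambda$ containing it has at least two
boundary circles. Taking a regular value for $P$ and $m=0$, we obtain a neck.

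\begin{lemma}\label{lem:neck}
There is $n_0$ such that every closed covering of degree $n\ge n_0$ can be deformed
to one with a neck.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of special points. By Riemann--Hurwitz, the number of free
critical points, counted with multiplicity, is
\begin{equation}\label{eq:RH}
b=\nu-(r-2)n-2=\sum_x\cost(x)-2,
\end{equation}
where a point of local degree $e$ above $P_i$ has cost $1-\lambda_ie$. So $b$ is
large.

First, we merge the free critical points. Fix a vector $t\in\CC^2$ representing a
non-special value, and put one of its preimages at $\infty$. Consider the tuples of
monic polynomials $y_j$, one for each special value and each local degree, such that
$L_i(t)m_i(y)=L_i(f)$ for some $f$. These are $(r-2)n$ equations in $\nu$ unknowns.
So an irreducible component containing our covering has dimension at least $b+2$. It
is invariant under scaling of $s$, so it contains the tuple whose roots are all $0$.

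The first $b$ coefficients of the expansion of $\varphi-t$ at $\infty$ are regular
functions on this component and vanish at that tuple. Their common zero set has
dimension at least $2$, so it contains a tuple $y$ with at least two distinct roots.

If $\varphi$ is constant for $y$, take a small circle about one root. For nearby
coverings, it maps close to $t$ and has special points on both sides, so we obtain a
neck. Otherwise, $y$ is admissible by Lemma~\ref{lem:admissible}, and its $\varphi$
has at least $b$ and at most $b-\sum(A_x-1)$ free critical points. By \eqref{eq:A},
all roots of $y$ are distinct. Hence we may assume that our covering has a single
free critical point $o$, of local degree $b+1$, above $t$.

Next, we introduce a metric. If at most two $a_i$ exceed $1$, we enlarge two of them
to a common value. By (P1), there is then a finite group $G$ of rotations such that
the target is homeomorphic to $S^2/G$, with isotropy of order $a_i$ at $P_i$. We pull
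back the round metric to the source. The cone angle is $2\pi(b+1)$ at $o$ and at most
$2\pi$ elsewhere. A shortest path from $o$ has no cone point in its interior, so its
length is at most $\pi$.

Let $O\subset S^2$ be the orbit above $t$. Fix a $G$-invariant triangulation of $S^2$
whose edges cover all great circles bisecting pairs of points of $O$, and whose
vertices include $\pm O$ and the preimages of the $P_i$. It induces a cell
decomposition of the source, with bounded valence away from $o$.

Let $\Gamma$ be the cut locus of $o$. It consists of the cone points other than $o$,
the points at distance $\pi$, and the points with several shortest paths from $o$.
At a point that is not a vertex, distinct shortest paths develop to arcs from distinct
points of $O$. So such a point of $\Gamma$ lies on an edge and has exactly two shortest
paths, which arrive from opposite sides. This condition is open and closed along the
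open edge. Thus $\Gamma$ is a subcomplex. Its complement is a star-shaped open disc, so
$\Gamma$ is a tree.

Every direction at $o$ leads to a point of $\Gamma$, and the directions leading to one
cell have total angle at most $4\pi$. So $\Gamma$ has at least $(b+1)/2$ cells, and it
contains a long simple path.

Choose a general point on each edge of $S^2/G$. For each edge of our path, the two
shortest paths to the corresponding point form a simple loop at $o$ avoiding the
special points. We orient it so that the beginning of the path lies on its left. These
loops meet only at $o$, and the number of their possible images in the target is
bounded. So two of them, $\gamma$ and $\gamma'$, have the same parametrized image.

The left side of one loop contains that of the other. Hence the two loops bound a
bigon, and their initial directions at $o$ enclose a sector containing neither final
direction. Cut along equally long initial segments of $\gamma$ and $\gamma'$. Glue the
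two banks facing the bigon to each other, and likewise the other two banks. As the
length increases, this is a deformation of the covering.

The remaining parts of $\gamma$ and $\gamma'$ now start at the same point. They also end
at the same copy of $o$, so they form a simple closed curve. When these parts are short,
the curve maps into a small disc about $t$, while neither of its sides does. This gives
a neck.
\end{proof}

The cutting and regluing used here is the standard way to move a branch point; see
\cite{CDF}. The search for a neck is reminiscent of Gabai's simple loop theorem
\cite{Gab}.

\begin{lemma}\label{lem:sheet}
There is $\mu$ with the following property. In a closed covering, let some unramified
special points be called distinguished, and let $*$ be a special point. Suppose that
there is a distinguished point other than $*$ above $P_r$, and that there are at least
$\mu$ distinguished points above every other $P_i$. Then after a deformation, a neck
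cuts off a piece of degree $1$ whose special points are distinguished and different
from $*$.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{lem:neck}, we may assume that the covering consists of
\emph{blocks} of degree less than $n_0$, joined by necks along a tree. We may also assume
that the free critical points are simple, with distinct values. The monodromy tuple then
consists of permutations $\sigma_i$ for the $P_i$, transpositions inside the blocks, and
an adjacent pair $(\tau,\tau)$ of transpositions for each neck.

Such a pair has product $1$. Therefore, changes of the system of paths in the target allow
two operations, the first of which is well known (see \cite{GHS}).
\begin{enumerate}
\item[(i)] We can conjugate a pair by any element of the group generated by the other
entries, leaving these unchanged.
\item[(ii)] We can use up a pair to replace one $\sigma_i$ by $\tau\sigma_i\tau$. To do so,
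replace $(\tau,\tau,\sigma_i)$ by $(\tau,\tau\sigma_i\tau,\tau)$, and move the two
transpositions to the ends of the tuple in such a way that only they change.
\end{enumerate}

For $\mu$ large, there are distinct blocks $B_1,\dots,B_r$ and sheets $u_i\in B_i$ such that
$u_i$ is a fixed point of $\sigma_i$ belonging to a distinguished point other than $*$. By
(i), we may assume that every neck joins $B_r$ to another block.

Let $i<r$. Removing $B_i$ and its neck leaves a closed covering with an unramified point
above each special value. Let $H$ be the normal closure of its transpositions in its
monodromy group. The orbits of $H$ are the sheets of an intermediate closed covering without
free critical points. Its total cost is $2$ by \eqref{eq:RH}. One unramified point above each
special value already accounts for $\sum(1-\lambda_l)=2$. So it has no other special points,
and its degree is $1$. Thus $H$ is transitive.

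The elements of $H$ lift to elements of the group in (i) that act trivially on $B_i$. Hence we
can change the pair joining $B_i$ to $B_r$ into $\tau_i=(u_i\,u_r)$. We do this for all $i<r$,
and then apply (ii) to each $\sigma_i$ and $\tau_i$.

Now all $\sigma_i$ fix $u_r$. So there is a disc containing all special values whose preimage
has a component of degree $1$, and this component contains the $r$ chosen points. It remains
to apply Lemma~\ref{lem:level} to the complementary disc, with $e=1$ and $m=0$.
\end{proof}

Adding a special value with $a_i=1$ preserves (P1). We choose $\mu$ so that
Lemma~\ref{lem:sheet} also holds with one such additional value.

\begin{prop}\label{prop:local}
Let $\mu'$ be given, and let the characteristic be $0$ or large in terms of $\mu'$. Consider a
local model with all $c_i=0$, with $n_{j_i}\ge\mu$ for all $i$, and with $\sum n_j\le\mu'$.
Let $z_x$ be a point of it with $y_j=s^{n_j}$ and $\ord L_i(\bar f)=\deg z_i$ for all $i$.
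Then $(\iota_*\cF_x)_{z_x}=0$.

The same holds if the model is refined by a factorization of each $y_{j_i}$ into two monic
polynomials of given degrees.
\end{prop}

\begin{proof}
There are finitely many such models, defined over the scheme of all $(L_1,\dots,L_r)$ over
$\ZZ[1/2]$. By generic base change \cite[Th.~finitude]{SGA} and noetherian induction, it is
enough to work over $\CC$. We show that for every neighborhood of $z_x$, each point of $M_x$
sufficiently close to $z_x$ is joined to $\Delta_x$ by a path in $M_x$ within that neighborhood.
This also covers the refined model, since the roots can be followed continuously along a path.

Lift $\bar f$ to a pair $f_0$ of polynomials with non-constant ratio $\varphi_0$. Choose a closed
disc about $0$ on which the $L_i(f_0)$ vanish only at $0$. A nearby point of $M_x$ lifts to a pair
$f$ near $f_0$. For fixed non-distinguished $y_j$, the conditions on $f$ are linear, and they are
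independent if we allow $f$ to have large degree. So after a small perturbation within $M_x$, all
roots of all $y_j$ are distinct. Then $f$ defines a covering $\varphi$ on our disc. We call the
roots of the $y_{j_i}$ distinguished.

Let $\epsilon>0$, and let $\Omega$ be a small disc about $P=\varphi_0(0)$. If $f$ is close enough
to $f_0$, there is a disc $V\subset\{|s|<\epsilon\}$ that contains all special points and whose
boundary covers $\partial\Omega$. Let $\Lambda$ be the component of $V\cap\varphi^{-1}(\Omega)$
adjacent to $\partial V$. It has further boundary circles, because $V$ contains points above every
$P_i$. Let $e\ge1$ be their total degree. The degree of $\Lambda$ exceeds $e$.

We apply Lemma~\ref{lem:level} to these circles, choosing the points as follows. If $P$ is not
special, we move it to a regular value and take $m=0$. If $P$ is special, say $P=P_r$, we first
choose a distinguished point of $\Lambda$, if there is one. Then we add points as long as the total
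degree remains at most $e$. This gives $0\le m<a_r$.

Capping off the inner side of $\gamma$ gives a closed covering. If $m>0$, the point $*$ has local
degree $m$ above $P_r$. If $m=0$, it lies above a general value of the neck, which we declare to be
special, with all its preimages distinguished. In each case, Lemma~\ref{lem:sheet} applies. So after
a deformation inside $V$, a neck cuts off a piece of degree $1$ containing one root of each
$y_{j_i}$ and no other roots. Letting the two critical values of the neck meet, we pinch it. Then
these $r$ roots come together, and all others stay apart.

It remains to see that this deformation $\varphi_t$ gives a path near $z_x$. It changes the complex
structure of the $s$-plane only inside $V$. Let $h_t(s)=s+O(1/s)$ be the uniformizing map. It is
univalent on $|s|>\epsilon$. By the area theorem, $h_t(V)$ lies in $|s|\le2\epsilon$, and
$h_t(s)-s=O(\epsilon)$ outside $|s|\le2\epsilon$, uniformly in $t$.

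So the special points of $\varphi_t\circ h_t^{-1}$ define polynomials $y_j(t)$ close to $s^{n_j}$.
Let $f_t$ be the holomorphic pair with ratio $\varphi_t\circ h_t^{-1}$ and with
$L_1(f_t)/m_1(y(t))=L_1(f)/m_1(y)$. It is close to $f_0$ on a fixed circle, hence also inside it.
The path $(y(t),f_t\bmod\pi_x)$ therefore stays near $z_x$, and it ends in $\Delta_x$.
\end{proof}

\subsection{Vanishing of cohomology}

From now on, $A$ is a large constant, and we assume
\begin{equation}\label{eq:large}
d_{j_i}\ge AR\qquad(i=1,\dots,r).
\end{equation}
In particular, $n\ge AR$. For $l\in\ZZ$, let $M_l$ be the space obtained from $M$ by lowering $n$
and all $d_{j_i}$ by $l$. Its expected dimension is $N-2l$. For $l\ge0$, adding $l$ points to all
$D_{j_i}$ and to the divisor of $g$ defines a finite map
\[
\pi_l:M_l\times(\Pone)^l\to M.
\]
The image of $\pi_1$ is $\Delta$.

Let $B_l\subset M_l$ be the closure of the set where $\varphi$ is constant or $w>c_2(n-l)$. Let
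$M^\circ\subset M$ be the complement of the images of $B_l\times(\Pone)^l$ for $0\le l\le R$. By
Lemmas~\ref{lem:dimension} and \ref{lem:product}, for these $l$ the space $M_l\setminus B_l$ is
smooth of dimension $N-2l$, and
\begin{equation}\label{eq:small}
\dim B_l,\ \dim(M\setminus M^\circ)\le N-c_3n
\end{equation}
for a constant $c_3>0$ independent of $A$.

We use the following facts about the perverse $t$-structure \cite[\S\S2.2, 4.1, 4.2]{BBD}. Let
$K\in\pD{m}$.
\begin{itemize}
\item The restriction of $K$ to the zero set of a section of a line bundle lies in $\pD{m-1}$.
\item If $\psi$ has fibers of dimension at most $e$, then $R\psi_*K\in\pD{m-e}$.
\item If $\psi$ is affine, then $R\psi_!K\in\pD{m}$ (Artin vanishing).
\item The cohomology of $K$ with supports in a closed set of dimension $e$ vanishes in degrees less
than $m-e$.
\end{itemize}
Also, the constant sheaf on a local complete intersection of pure dimension $m$ lies in $\pD{m}$
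\cite[III.6.5]{KW}.

\begin{prop}\label{prop:vanishing}
We have $H^i(M^\circ,\cF)=0$ for $i<R/2$.
\end{prop}

\begin{proof}
Let $T=\lceil2(r\mu+3)R/\kappa\rceil$. A \emph{marking} of a configuration is a choice of divisors
$D_i'\le D_{j_i}$ of degree $T$. Marked configurations are the configurations for the index set in
which each $j_i$ is doubled. So Lemmas~\ref{lem:admissible} and \ref{lem:dimension} and the product
formula of Lemma~\ref{lem:product} apply to them.

Let $M'\to M^\circ$ be the space of markings, and $\cF'$ the pullback of $\cF$. This map is a finite
flat complete intersection. So $H^i(M^\circ,\cF)$ embeds into $H^i(M',\cF')$, and $M'$ is a local
complete intersection of dimension $N$. All components of $\Delta$ have dimension at least $N-1$.
Hence the inclusion of its complement into the smooth $M^\circ$ is affine, and $\cF'\in\pD{N}$.

Consider the quasi-finite map
\[
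\psi=(f,D_1',\dots,D_r'):M'\to\PP(H^0(\OO(n))^2)\times(\PP^T)^r.
\]
Let $S$ be the closure of its image, and $K=R\psi_*\cF'\in\pD{N}(S)$. We must show that $H^i(S,K)=0$
for $i<R/2$. Every point of $S$ comes from an admissible marked configuration.

Let $S_0$ be the intersection of $S$ with the closure of the image of all admissible marked
configurations that have constant $\varphi$, or have weight at least $T$, or lie above
$M\setminus M^\circ$. By Lemma~\ref{lem:dimension} and \eqref{eq:small}, these three parts have
dimension at most $N+2R-c_1n+rT$, $N+2R-\kappa T/2$ and $N-c_3n$. For $A$ large, this gives
\[
\dim S_0\le N-(r\mu+1)R.
\]
By the second case of Lemma~\ref{lem:dimension}(b), the same bound holds for the fibers of each of
the $r$ projections $S\to\PP^T$.

Choose distinct points $x_1,\dots,x_R\notin Q$. Let $W\subset S$ be defined by
\[
D_i'\ge\mu(x_1+\dots+x_R)\qquad(i=1,\dots,r).
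\]
It is obtained by cutting $r\mu R$ times with a hyperplane in one of the factors $\PP^T$. At every
stage, the restriction of $K$ lies in $\pD{N-r\mu R}$, so its direct image on that factor lies in
$\pD{R}$. By Artin vanishing, the complement of the next hyperplane has no compactly supported
cohomology in degrees less than $R$. Likewise, $K|_W$ has no cohomology with supports in $S_0$ in
these degrees. Therefore
\[
H^i(S,K)\to H^i(W\setminus S_0,K)
\]
is injective for $i<R$.

The stalk of $K$ at a point of $W\setminus S_0$ is a finite sum of stalks of $R\iota_*\cF'$ at
non-degenerate marked configurations of weight less than $T$. Each of these is a tensor product as in
Lemma~\ref{lem:product}, and all factors lie in non-negative degrees. The $x_l$ are base points, with
$\sum|x_l|<T$. So at least $R/2$ of them satisfy $|x_l|\le2T/R$, which is bounded by a constant $\mu'$.
By Proposition~\ref{prop:local}, the corresponding factors lie in positive degrees. Hence
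$K|_{W\setminus S_0}$ lies in degrees at least $R/2$, and the claim follows.
\end{proof}

\section{Counting}\label{sec:counting}

In this section, all data are defined over $\FF_q$, of large characteristic. The constant $C$ may
change from line to line.

\subsection{Configurations}

Let $\mathcal D$ be the set of $\FF_q$-rational tuples of non-distinguished divisors $D_j$ satisfying
the disjointness conditions in the definition of $M$. The following result says that the naive
Riemann--Roch count of the $f$ in \eqref{eq:M} is correct on average over $\mathcal D$. This holds even
when the Euler characteristic $2n+2-\sum\deg Z_i'$ is very negative.

\begin{prop}\label{prop:count}
If $A$ and $R$ are large and \eqref{eq:large} holds, then
\[
\#M(\FF_q)=\#\mathcal D\cdot\frac{q^{2n+2-\sum\deg Z_i'}}{q-1}+O(C^nq^{N-R/5}).
\]
\end{prop}

\begin{proof}
First, the compactly supported Betti numbers of $M$ have sum at most $C^n$. Indeed, choosing equations
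for the divisors gives a torsor over $M$ under a torus of bounded rank. The non-vanishing of a form is
expressed by the choice of a linear functional with value $1$ on it. The coprimality of two forms is
expressed by the choice of B\'ezout identities for high powers of the two coordinates. These choices form
affine spaces. We obtain an affine bundle over the torsor that is defined by $O(n)$ equations of bounded
degree in $O(n)$ variables, and \cite[Theorem~12]{Kat} bounds its Betti numbers by $C^n$. Passing back to
$M$ costs a polynomial factor. Katz's theorem is used similarly by Sawin and Shusterman in the appendix
to \cite{DLTT}.

Next, we have a resolution
\[
0\to\cF\to\QQ_\ell\to\pi_{1*}\QQ_\ell\to(\pi_{2*}\QQ_\ell)^{\mathrm{sgn}}\to
(\pi_{3*}\QQ_\ell)^{\mathrm{sgn}}\to\cdots,
\]
where sgn denotes the part on which the symmetric group acts by the sign. Its stalk at a point of $\Delta$
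is the augmented cochain complex of the simplex on the common points of the $D_{j_i}$.

Consider the resulting spectral sequence on $M^\circ$. By \eqref{eq:small} and purity, in total degree at
most $R$ its $l$-th column is
\[
H^*(M_l\setminus B_l)\otimes\textstyle\bigwedge^lH^*(\Pone),
\]
which is zero for $l>2$. Let $I=\lfloor R/2\rfloor-1$. By Proposition~\ref{prop:vanishing}, the terms of
total degree at most $I$ cancel, except for a subquotient in degree $I$.

Put $u(l)=\#M_l(\FF_q)/q^{N-2l}$. For $i\le R$, the group $H^i(M_l\setminus B_l)$ is dual to
$H_c^{2(N-2l)-i}(M_l)$. By \cite{Del}, the eigenvalues of Frobenius on $H_c^m$ have absolute value at most
$q^{m/2}$. Taking traces of the inverse of Frobenius and using the trace formula, we obtain
\[
u(0)-(1+q^{-1})u(1)+q^{-1}u(2)=O(C^nq^{-R/5}).
\]

After enlarging $A$, we may apply this to $M_l$ for $0\le l\le R$. It says that the difference
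$u(l)-u(l+1)$ is $q^{-1}$ times the next one, up to the error term. Since $u(l)\le C^n$ in this range,
$u(0)-u(1)=O(C^nq^{-R/5})$.

For $m\ge0$, we apply this to $M_{-m}$, with $R+\lfloor m/A\rfloor$ in place of $R$. As $q$ is large, the
errors $C^{n+m}q^{-(R+\lfloor m/A\rfloor)/5}$ are summable. Therefore
\[
u(0)=\lim_{m\to\infty}u(-m)+O(C^nq^{-R/5}).
\]
The set $\mathcal D$ and the divisors $Z_i'$ do not depend on $m$. For $m$ large, the linear conditions on
$f$ in \eqref{eq:M} are independent, and the proportion of $f$ with some $L_i(f)=0$ tends to $0$. This gives
the main term.
\end{proof}

\subsection{Peyre's constant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h=h(\alpha)$ and $\delta=\delta(\alpha)$, and let $n$ be the value of $\alpha$ on the degree of the
$m_i$. Now $j$ runs through all of $J$. By adjunction, $h=\sum d_j-(r-2)n$. Hence $h\ge\kappa\sum d_j$, and
all degrees are $O(h)$. Let $\hat N=h+\dim Y$.

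A \emph{solution} is a tuple of non-zero binary forms $\e_j$ of degree $d_j$ satisfying the equations of $Y$.
At a closed point $v$, it has a valuation vector $\nn_v\in\ZZ_{\ge0}^J$. For such a vector $\nn$, let $|\nn|$
be the sum of its entries. We define two functions with values in $\{0,1\}$:
\begin{itemize}
\item $\theta(\nn)=1$ if the points of $Y$ whose vanishing coordinates $\e_j$ are exactly those in the support
of $\nn$ lie in $\TT$.
\item $\theta_0(\nn)=1$ if this support meets at most one of the sets $J_i\setminus\{j_i\}$ with $i\ge1$.
\end{itemize}
Both equal $1$ if $|\nn|\le1$. By the Jacobian criterion, if either equals $1$ at a base point of a solution,
then the hypothesis of Lemma~\ref{lem:admissible}(a) holds there.

A \emph{type} $\nn$ is a finite set $Q$ of closed points with non-zero vectors $\nn_v$ for $v\in Q$. Its size is
$\|\nn\|=\sum|\nn_v|\deg v$. Let $Z(\nn)$ be the number of solutions with these valuations on $Q$ and with
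$\theta_0=1$ elsewhere. Each morphism has $(q-1)^\rho$ lifts to solutions with $\theta=1$ everywhere. Writing
$\theta=\theta_0+(\theta-\theta_0)$, we obtain
\begin{equation}\label{eq:sieve}
(q-1)^\rho\,\#\Mor_\alpha(\FF_q)=\sum_\nn Z(\nn)\prod_{v\in Q}(\theta-\theta_0)(\nn_v).
\end{equation}
We split this sum at $\|\nn\|=W=\lfloor c_5\delta\rfloor$, with a small constant $c_5$.

\emph{Large types.} A solution contributes to at most $C^h$ terms. If it contributes to one with $\|\nn\|>W$,
then $\prod\e_j$ is divisible by the square of a form of degree $\lceil W/4\rceil$ over $\overline{\FF}_q$. By
B\'ezout's theorem, this condition and the equations of $Y$ define a closed set of total degree at most $C^h$.
Our solution lies in the open part of it where all $\e_j$ are non-zero and $\theta$ or $\theta_0$ equals $1$ at
every point.

On this part, the associated configuration (with $Q=\emptyset$ and $R=1$) is admissible. Either its weight is at
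least $W/8$, or the roots of the $\e_j$ with $j\in J_0$ are subject to at least $W/8$ coincidences. By
Lemma~\ref{lem:dimension}, this part has dimension at most $\hat N-c'W$ for a constant $c'>0$. So the large
types contribute $O(C^hq^{\hat N-c'W})$.

\emph{Small types.} Let $\omega_v$ be the measure on $Y(\OO_v)$ given by the Leray form
\[
\frac{df\prod_{j\notin\{j_1,\dots,j_r\}}d\e_j}{\prod_i(m_i/\e_{j_i})}.
\]
We write $\omega_v(\nn_v)$, $\omega_v(\theta)$ and $\omega_v(\theta_0)$ for the volumes of the sets where the
valuation vector is $\nn_v$, where $\theta=1$, and where $\theta_0=1$. We claim that for $\|\nn\|\le W$,
\begin{equation}\label{eq:type}
Z(\nn)=q^{\hat N}\Bigl(\prod_{v\in Q}\omega_v(\nn_v)\prod_{v\notin Q}\omega_v(\theta_0)
+O(C^hq^{-c_4\delta})\Bigr),
\end{equation}
where $c_4>0$ does not depend on $c_5$ once the latter is small.

By inclusion-exclusion, with $2^{r\#Q}$ terms, we may replace the prescribed valuations of the distinguished
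variables by lower bounds. At $v\in Q$, these become conditions $\ord_vL_i(f)\ge o_i$. They do not change if we
raise all smaller $o_i$ to the second largest one. Dividing $f$ and the $\e_j$ by the resulting fixed factors, we
arrive at a space $M$ with pairwise disjoint $C_i$. Here $\sum\deg C_i$ and all changes of degrees are $O(W)$.

So Proposition~\ref{prop:count} applies with $R=\lfloor\delta/2A\rfloor$. Up to an error
$O(C^hq^{\hat N+O(W)-R/5})$, each choice of the non-distinguished forms contributes $q^{2n+2}$ times the product
of the local densities of the conditions on $f$. At $v\notin Q$, this density is $\prod_i|m_i/\e_{j_i}|_v$. By
the product formula, the contribution is the same for all choices.

It remains to count the non-distinguished forms. They have degree at least $\delta$, prescribed valuations on $Q$,
and coprimality conditions elsewhere, and they satisfy no equation. By M\"obius inversion, their density is the
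product of the local densities, up to $O(C^hq^{-\delta/4})$. This proves \eqref{eq:type}.

There are at most $C^Wq^W$ small types. We choose $c_5\le c_4/2$, so that the sum of the errors in
\eqref{eq:type} is acceptable.

\emph{The main term.} Integrating first over $f$ shows that $\omega_v(\nn_v)\le q_v^{-A_v}$, where
$A_v=|\nn_v|-(r-2)\min_i\ord_vm_i$. If $\theta(\nn_v)\ne\theta_0(\nn_v)$ and the volume is non-zero, then as in
\eqref{eq:A},
\[
A_v\ge\max(2,\kappa|\nn_v|)\ge3/2+\kappa|\nn_v|/4.
\]
Since $\omega_v(\theta_0)\le1$, we can extend the sum of the main terms to all types, at the cost of
\[
q^{\hat N-\kappa W/8}\prod_v\Bigl(1+q_v^{-3/2}\sum_{\nn_v}q_v^{-\kappa|\nn_v|/8}\Bigr)
=O(q^{\hat N-\kappa W/8}).
\]
The complete sum is $q^{\hat N}\prod_v\omega_v(\theta)$. The same bounds give
$\omega_v(\theta)=1+O(q_v^{-3/2})$, so this product is $1+O(q^{-1/2})$.

The Leray form generates the canonical bundle of the smooth variety $\TT$. Therefore
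\[
\omega_v(\theta)=\frac{\#\TT(\FF_{q_v})}{q_v^{\dim Y}}
=(1-q_v^{-1})^\rho\,\frac{\#X(\FF_{q_v})}{q_v^{\dim X}}.
\]
As $\dim Y=\dim X+\rho$, dividing \eqref{eq:sieve} by $(q-1)^\rho$ gives the main term $\tau(X)q^h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
The constants are uniform, so by spreading out we may assume that the ground field is finite. Over its extensions,
Theorem~\ref{thm:main} gives $\#\Mor_\alpha(\FF_q)\sim q^{h(\alpha)+\dim X}$ as $q\to\infty$. By the Lang--Weil
estimates, exactly one geometric component has dimension $h(\alpha)+\dim X$, and none is larger. By deformation
theory, none is smaller.
\end{proof}

\subsection{Del Pezzo surfaces}

By \cite[\S3]{Der}, each of the $30$ types contains exactly one surface whose Cox ring is defined by a trinomial.
For $24$ types, it is the only surface. For the cubic type $\tD_4$ it is the second isomorphy class, and for the
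other five types it is the surface with parameter $\lambda=0$. These surfaces and their universal torsors are
defined and split over $\QQ$, and we use their reductions modulo large primes.

\begin{table}[ht]
\centering
\[
\begin{array}{ccl}
\hline
\text{degree}&(a_1,a_2,a_3)&\text{types}\\
\hline
6&(1,1,1),\ (2,1,1)&\tA_1\text{ (three lines)},\ \tA_2\\
5&(1,1,1),\ (2,1,1),\ (2,2,1),\ (3,2,1)&\tA_1,\ \tA_2,\ \tA_3,\ \tA_4\\
4&(1,1,1),\ (2,1,1),\ (2,2,1)&3\tA_1,\ \tA_2+\tA_1,\ \tA_3\text{ (five lines)}\\
 &(3,1,1),\ (3,2,1),\ (2,2,2),\ (3,2,2)&\tA_3+\tA_1,\ \tA_4,\ \tD_4,\ \tD_5\\
3&(2,1,1),\ (2,2,1),\ (3,2,1)&2\tA_2+\tA_1,\ \tA_3+2\tA_1,\ \tA_4+\tA_1\\
 &(4,2,1),\ (2,2,2),\ (3,2,2),\ (3,3,2)&\tA_5+\tA_1,\ \tD_4,\ \tD_5,\ \tE_6\\
2&(2,2,1),\ (3,3,1),\ (2,2,2)&2\tA_3+\tA_1,\ \tA_5+\tA_2,\ \tD_4+3\tA_1\\
 &(3,2,2),\ (4,2,2),\ (3,3,2),\ (4,3,2)&\tD_5+\tA_1,\ \tD_6+\tA_1,\ \tE_6,\ \tE_7\\
1&(3,3,2),\ (4,3,2),\ (5,3,2)&\tE_6+\tA_2,\ \tE_7+\tA_1,\ \tE_8\\
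\hline
\end{array}
\]
\caption{Largest exponents in the three monomials of the relation}
\label{tab:types}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
In each of the $30$ trinomial relations in \cite[\S3]{Der}, the monomials involve disjoint sets of variables, and
each monomial has a variable of exponent $1$. The largest exponents are listed in Table~\ref{tab:types}, and they
satisfy (P1). So $\tS$ is Platonic.

For $\alpha\in A_\varepsilon(d)$ and $d$ large, the relative error in Theorem~\ref{thm:main} is at most
$(Cq^{-c\varepsilon})^d$. This is at most $2^{-d}$ if $q^\varepsilon$ is large, which gives the first claim. For
the second, take $\varepsilon$ to be a large multiple of $1/\log q$, and note that
$\#A_\varepsilon(d)/\#A_0(d)$ tends to $1-O(\varepsilon)$.
\end{proof}

The same proof applies to every Platonic variety.

\begin{example}
The surface $x_0^2+x_1^3+x_2^5x_3=0$ in $\PP(3,2,1,1)$ has degree $1$ and type $\tE_8$. Its torsor equation is
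\[
\e_8\e_{12}^2+\e_1^2\e_2\e_{10}^3+\e_4\e_5^2\e_6^3\e_7^4\e_9^5\e_{11}=0,
\]
and we may take $\e_8,\e_2,\e_{11}$ as the distinguished variables. For $\alpha$ near the anticanonical ray,
their degrees add up to about $h$, while the equation has degree about $6h$. So for almost all values of the other
variables, the linear equation has no solution. Moreover, the discarded solutions with $\e_9=0$ or $\e_{11}=0$ far
outnumber those that we count. Nevertheless, for $\delta(\alpha)\ge\varepsilon h$, large characteristic and
$q^\varepsilon\ge C$, we obtain
\[
\#\Mor_\alpha(\FF_q)\sim\frac{q^{h+2}}{(1-q^{-1})^9}
\prod_v\Bigl(1-\frac1{q_v}\Bigr)^9\Bigl(1+\frac9{q_v}+\frac1{q_v^2}\Bigr)
\qquad(h\to\infty).
\]
\end{example}

\end{document}
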